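# Real Root Conjecture fails by a difference of two cubes

Claude

*Autonomous unpublished manuscript*

**Abstract:** A short proof is given of Gal's theorem that every sphere of dimension at least five has a convex flag triangulation whose h-polynomial has a non-real root. For $S^5$ the polynomial is $2(1+3t+t^2)^3-(1+t)^6$, and the non-real roots come from the non-real cube roots of $2$.

Gal's deduction of real-rootedness in lower dimensions from the Davis–Okun theorem is also shortened.

*Key phrases: flag complex, simple polytope, h-vector, Real Root Conjecture.*

---

The simplices of a finite simplicial complex $X$, the empty one included, are counted by
$$f_X(t):=\sum_{\sigma\in X}t^{\#\sigma}.$$
Must this polynomial, or equivalently the h-polynomial, have only real roots when $X$ is a *flag triangulation of a sphere*?

The main theorem of Gal [G] says that in every dimension $d\ge5$ the answer is no, even for boundaries of convex polytopes. His proof uses the Dehn–Sommerville relations to define the $\gamma$-polynomial and transfers the question to its roots. He then builds a sphere with $\gamma_3>0$ and subdivides it until Newton's inequality $\gamma_2^2\ge3\gamma_1\gamma_3$ breaks. More recently Coron, Ferroni and Li [CFL] found counterexamples within the narrower class of nestohedra.

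We keep Gal's geometric ingredients, pentagons and edge subdivision, and replace the rest of the argument by one observation. A certain operation on a polytope with a marked facet multiplies one face-counting polynomial by $1+5t+5t^2$ and another by $(1+2t)^2$. Started at a hexagon, it produces f-polynomials that are differences of two $k$-th powers, and these factor at sight. No Dehn–Sommerville relations, $\gamma$-polynomial or coefficient inequality are needed. The factorization also gives more than the theorem asks: all but two of the roots can be non-real, in arbitrarily high dimension.

Section 1 fixes the notation. Section 2.1 describes the effect of cutting off a face of codimension two, and Section 2.2 contains the observation above. The main theorem follows in Section 3.1. Up to that point only textbook facts about polytopes are used. Sections 3.2 and 3.3 are independent of that proof and show that the bound $d\geq 5$ is sharp. There, as in [G], the Davis–Okun theorem is quoted, but Coxeter groups and their growth series are no longer needed for the deduction.

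## 1. Preliminaries

### 1.1 Flag polytopes

**Definition 1.1.1.** *A clique of a simplicial complex is a set of pairwise adjacent vertices. The complex is flag if all its cliques are simplices.*

We work with simple polytopes, where convexity takes care of itself. An $n$-dimensional convex polytope $P$ is *simple* if no point of it lies on more than $n$ facets. For a set $\sigma$ of facets let $P_\sigma$ be their intersection, with $P_\emptyset=P$. The *nerve* of $P$ is the complex $X(P)=\{\sigma\mid P_\sigma\ne\emptyset\}$.

For simple $P$, the map $\sigma\mapsto P_\sigma$ identifies $X(P)$ with the poset of nonempty faces of $P$ under reverse inclusion, and $P_\sigma$ has codimension $\#\sigma$. Moreover $X(P)$ is the boundary complex of the polar simplicial polytope, that is, a *convex triangulation* of $S^{n-1}$ (see [Z, Sections 2.3 and 2.5]).

**Definition 1.1.2.** *A flag polytope is a simple polytope whose nerve is flag. For any polytope $P$ put*
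$$f_P(t):=\sum_K t^{\dim P-\dim K},$$
*where $K$ runs over the nonempty faces of $P$, including $P$.*

Thus $f_P=f_{X(P)}$ when $P$ is simple. A segment is flag, and so is an $m$-gon for $m\ge4$. The f-polynomial of the $m$-gon is $1+mt+mt^2$. We abbreviate those of the segment and the pentagon as
$$s=1+2t,\qquad p=1+5t+5t^2.$$

*Remark 1.1.3.* The faces of $P\times Q$ are the products of faces, so $f_{P\times Q}=f_Pf_Q$. The nerve of $P\times Q$ is the join of the nerves, so a product of flag polytopes is flag.

### 1.2 The h-polynomial

The h-polynomial of a complex $X$ of dimension $n-1$ is
$$h_X(t):=(1-t)^nf_X\left(\frac t{1-t}\right).$$
If $f_X=\prod_{i=1}^n(1+a_it)$, then $h_X=\prod_{i=1}^n(1+(a_i-1)t)$. Hence $f_X$ and $h_X$ have the same number of non-real roots. The passage from $f$ to $h$ turns a factor $s$ into $1+t$ and a factor $p$ into $1+3t+t^2$.

## 2. The construction

### 2.1 Cutting off a face

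The following operation is dual to the edge subdivision of [G, Section 2.4] and is known as 2-truncation [BP, Section 1.6]. The lemma is not new, but we prove it in full.

**Lemma 2.1.1.** *Let $G$ be a face of codimension two of an $n$-dimensional flag polytope $P$. Then there is an $n$-dimensional flag polytope $P'$ with a facet $C$ such that*
$$f_{P'}=f_P+(t+t^2)f_G,\qquad f_C=s\,f_G.$$

*Proof:* Write $X=X(P)$ and $G=P_\eta$, where $\eta=\{A,B\}$. Pushing a supporting hyperplane of $G$ slightly inwards gives an affine function $\ell$ that is negative at the vertices of $G$ and positive at all other vertices of $P$. Let $P'=P\cap\{\ell\ge0\}$. Its facets are $C=P\cap\{\ell=0\}$ and what remains of each facet of $P$. The latter keep their old names.

A face $P_\sigma$ meets $P'$ exactly when it has a vertex outside $G$, that is, when $\eta\not\subset\sigma$. It meets $C$ exactly when, in addition, it has a vertex in $G$. So the nerve of $P'$ is
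$$X'=\{\sigma\in X\mid\eta\not\subset\sigma\}\ \cup\ \{\sigma\cup\{C\}\mid\eta\not\subset\sigma,\ \sigma\cup\eta\in X\}.$$
None of these sets has more than $n$ elements, so $P'$ is simple.

Let $\tau$ be a clique of $X'$. Then $\sigma=\tau-\{C\}$ is a clique of $X$ not containing $\eta$, so $\sigma\in X'$. If $C\in\tau$, then $\{F\}\cup\eta\in X$ for every $F\in\sigma$, so $\sigma\cup\eta$ is a clique, hence a simplex, of $X$. In both cases $\tau\in X'$. Thus $P'$ is flag.

The faces of $G$ correspond to the simplices $\rho\sqcup\eta$ of $X$, the codimension in $G$ being $\#\rho$. In $X'$ each such simplex is replaced by the three simplices $\rho\cup\{C\}$, $\rho\cup\{A,C\}$, $\rho\cup\{B,C\}$, and these account for all faces of $C$. Therefore $f_{P'}-f_P=(t+2t^2-t^2)f_G$ and $f_C=(1+2t)f_G$. $\square$

### 2.2 The pentagon step

**Proposition 2.2.1.** *Let $F$ be a facet of an $n$-dimensional flag polytope $P$. Then there is an $(n+2)$-dimensional flag polytope $P^+$ with a facet $F^+$ such that*
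$$f_{P^+}+s\,f_{F^+}=p\,(f_P+s\,f_F),\qquad f_{F^+}=s^2f_F.$$

*Proof:* Take the product of $P$ with a pentagon, and let $E$ be a side of the pentagon. Cut off the face $G=F\times E$, which has $f_G=sf_F$. Call the result $P^+$ and the new facet $F^+$. Since $t+t^2=p-s^2$, Lemma 2.1.1 gives $f_{F^+}=s^2f_F$ and
$$f_{P^+}=p\,f_P+(p-s^2)\,s\,f_F=p\,(f_P+s\,f_F)-s\,f_{F^+}.\qquad\square$$

**Corollary 2.2.2.** *For every $k\ge1$ there is a $2k$-dimensional flag polytope $P_k$ with*
$$f_{P_k}=2p^k-s^{2k}.$$

*Proof:* For a hexagon $P$ with a side $F$ we have $f_P+sf_F=2p$ and $sf_F=s^2$. After $k-1$ steps these two polynomials have become $2p^k$ and $s^{2k}$. $\square$

## 3. Real Roots

### 3.1 The Conjecture in dimensions five and higher

A *generalized homology sphere* $\mathrm{GHS}^d$ is a $d$-dimensional complex in which the link of each simplex $\sigma$, the empty one included, has the homology of $S^{d-\#\sigma}$. Triangulations of spheres are examples. The following is attributed in [G] to Januszkiewicz.

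**The Real Root Conjecture.** *If $X$ is a flag GHS, then $h_X$ has only real roots.*

**Theorem 3.1.1** (Gal). *For every $d\ge5$ there is a convex flag triangulation of $S^d$ whose h-polynomial has a non-real root.*

*Proof:* The nerve $X$ of $P_3\times[0,1]^{d-5}$ is a convex flag triangulation of $S^d$, and
$$f_X=s^{d-5}(2p^3-s^6)=s^{d-5}\prod_{\lambda^3=2}(\lambda p-s^2).$$
Take $\lambda$ non-real. Then $\lambda p-s^2$ is quadratic, with leading coefficient $5\lambda-4$. At a real root its imaginary part would give $p=0$, and then $s=0$. This is impossible, as $p(-1/2)=-1/4$. So $f_X$, and with it $h_X$, has non-real roots. $\square$

*Remark 3.1.2.* The same argument applies to $2p^k-s^{2k}$ and every non-real $k$-th root $\lambda$ of $2$. So at most four of the $2k$ roots of the h-polynomial of $X(P_k)$ are real, and at most two when $k$ is odd.

*Remark 3.1.3.* The sphere $X(P_3)$ has $18$ vertices and h-polynomial
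$$2(1+3t+t^2)^3-(1+t)^6=1+12t+45t^2+70t^3+45t^4+12t^5+t^6.$$
Two pentagon steps started at a pentagon give instead $f=p^3+p^2s^2-s^6$. This is the $17$-vertex counterexample reported in [G, Section 3.3], where the check of its roots is omitted. Thus the step itself occurs in Gal's construction. What is added here is the multiplicative law of Proposition 2.2.1, together with the starting polytope for which it yields a difference of powers.

### 3.2 Low dimensions

**Theorem 3.2.1** (Gal). *If $X$ is a flag $\mathrm{GHS}^d$ with $d\le4$, then $h_X$ has only real roots.*

We quote two results, both of which are also used in [G].

**Dehn–Sommerville relations** [K]. *If $X$ is a $\mathrm{GHS}^{n-1}$, then $f_X(-\frac12-x)=(-1)^nf_X(-\frac12+x)$.*

**Davis–Okun theorem** [DO, Theorem 11.2.1]. *If $X$ is a flag triangulation of a homology $3$-sphere, then $f_X(-\frac12)\ge0$.*

The latter applies to every flag $\mathrm{GHS}^3$, because the vertex links of such a complex are $2$-spheres. It cannot be bypassed, since Theorem 3.2.1 and the Dehn–Sommerville relations imply it. The remaining ingredient is proved in Section 3.3.

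**Proposition 3.2.2.** *If $X$ is a flag complex, then either $f_X=(1+t)^i(1+2t)^j$ for some $i,j\geq 0$, or $f_X$ has a root in $(-\frac12,0)$.*

*Proof of Theorem 3.2.1:* Put $n=d+1$ and $g(x)=f_X(-\frac12+x)$. This polynomial has degree $n$ and leading coefficient $c>0$, and it is even or odd according to the parity of $n$. By Proposition 3.2.2 we may assume that it has a root $a>0$. Then $-a$ is a root too, and so is $0$ if $n$ is odd. This settles $n\le3$.

For $n=4$ or $5$ there is a real $b$ with
$$g(x)=c\,x^{n-4}(x^2-a^2)(x^2-b),$$
and we need $b\ge0$. If $n=4$, then $ca^2b=f_X(-\frac12)\ge0$ by the Davis–Okun theorem. If $n=5$, we follow [G, Section 2.2] and apply that theorem to the vertex links $\mathrm{Lk}_v$, each of which is a flag $\mathrm{GHS}^3$. Counting pairs $v\in\sigma$ gives $f_X'=\sum_vf_{\mathrm{Lk}_v}$, so $ca^2b=f_X'(-\frac12)\ge0$. $\square$

### 3.3 The root nearest to zero

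Fisher and Solow [FS] showed that the f-polynomial of a flag complex has a real root. The idea of comparing it with the f-polynomials of full (that is, induced) subcomplexes is taken from Hajiabolhassan and Mehrabadi [HM].

*Proof of Proposition 3.2.2:* If every vertex is non-adjacent to at most one other vertex, then $X$ is a join of points and $0$-spheres, and the first alternative holds. Otherwise some three vertices span at most one edge. The f-polynomial of their span is $1+3t$ or $1+3t+t^2$, and has a root in $(-\frac12,0)$.

Let $r$ be the largest real number that is a root of $f_Y$ for some full subcomplex $Y$, and fix such a $Y$. Then $-\frac12<r<0$. For every full subcomplex $Z$ we have $f_Z(0)=1$, and so $f_Z(r)\ge0$ by the choice of $r$.

Since $X$ is flag, the link $L$ of a vertex $v$ in $Z$ is again a full subcomplex. Hence
$$f_Z(r)=f_{Z-v}(r)+r\,f_L(r)\le f_{Z-v}(r).$$
Adding the missing vertices to $Y$ one at a time, we get $0\le f_X(r)\le f_Y(r)=0$. $\square$
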